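\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[$\A^1$-fibered surfaces and their cylinders]
{$\A^{1}$-fibered surfaces and their cylinders via Taylor and Puiseux expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

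\begin{abstract}
We give short and complete proofs of two theorems on $\A^1$-fibrations on
smooth surfaces: the factorization through an $\A^1$-bundle over an algebraic
space, due to Dubouloz, and the cancellation criterion, due to Dubouloz and to
Flenner, Kaliman and Zaidenberg. The first is deduced from Taylor's formula.
For the second, we encode a fibration by finitely many discs of Puiseux series
and show that shrinking these discs changes the surface but not its cylinder.
\end{abstract}
\maketitle

\section*{Introduction}

Can a variety $X$ be recovered from its cylinder $X\times\A^1$? This case of
the Zariski Cancellation Problem has a positive answer for affine curves
\cite{AEH72}, for the affine plane \cite{Fuj79,MS80}, and for affine varieties
without nontrivial actions of the additive group \cite{BML05}. Danielewski
\cite{Dan89} found smooth affine surfaces for which the answer is negative.
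His surfaces are fibered by affine lines over a curve, and his argument rests
on the fact that they become locally trivial bundles once a point of the curve
is doubled. This description was extended to fibrations with reduced fibers in
\cite{Fie94,Dub05}. Multiple fibers require algebraic spaces \cite{Dub15}, and
the general statement is the following theorem of Dubouloz \cite{Dub20}.

\begin{thm*}
Every $\A^1$-fibration $\pi:S\to C$ on a smooth quasi-projective surface is the
composition of an \'etale locally trivial $\A^1$-bundle $\rho:S\to\cC$ over a
smooth one-dimensional algebraic space and a surjective quasi-finite birational
morphism of finite type $\alpha:\cC\to C$.
\end{thm*}

The proof sketched in \cite{Dub20} builds $\cC$ by gluing local models, one for
each component of a degenerate fiber. It uses Miyanishi's description of these
fibers \cite{Miy01} and the Kambayashi--Miyanishi theorem \cite{KM78}. We
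obtain $\cC$ as a single quotient: Taylor's formula turns the line bundle of
vertical vector fields into an equivalence relation on $S$. Multiple fibers
need no separate treatment, and neither of the two results just quoted is used.
Related uses of derivations twisted by a line bundle appear in
\cite{BML08,DL14}.

The second theorem says which of these surfaces fail cancellation when the base
is affine.

\begin{thm*}
Let $\pi:S\to C$ be an $\A^1$-fibration of a smooth affine surface over a
smooth affine curve.

a) If $\pi$ is the projection of a line bundle, then $S$ is, up to isomorphism,
the only smooth affine surface with cylinder $S\times\A^1$.

b) If it is not, then $S\times\A^1\simeq S'\times\A^1$ for some smooth affine
$\A^1$-fibered surface $S'\not\simeq S$.
\end{thm*}

In \cite{Dub20} this is derived from the first theorem, using the \'etale
cohomology of $\cC$, two fiber products, and a criterion for uniqueness of
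fibrations in terms of projective completions. Flenner, Kaliman and Zaidenberg
\cite[Theorem 7.21]{FKZ} prove it, for normal surfaces as well, by means of
cyclic covers, equivariant affine modifications and flexibility. The proof
below uses none of these tools and is independent of the first theorem. The
Puiseux arcs of $S$ above a point of $C$ form a finite union of discs, and $S'$
is obtained by shrinking them. The isomorphism of cylinders is a product of
three triangular substitutions, and a degree count shows that $S'\not\simeq S$.

Several ingredients have precedents. For reduced fibers, the centers and radii
of the discs are the gluing data of \cite{Fie94,Dub05}. The surfaces $S'$ play
the role of the rescaled torsors of \cite{Dub20} and the stretched surfaces of
\cite{FKZ}. Closest to our isomorphism are the formulas of Russell (see
\cite{SY01}) and of Moser-Jauslin and Poloni \cite{MJP20}, who treat principal
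additive bundles over a line with several origins by Hermite interpolation. We
use a case of the non-archimedean Runge theorem instead. Proving uniqueness of
a fibration with a degree function is an idea of Makar-Limanov \cite{ML01}.

We work over $\CC$. Curves and surfaces are irreducible, and algebraic spaces
are quasi-separated.

\section{$\A^1$-fibered surfaces as bundles over their spaces of fiber components}

\begin{defn}
An \emph{$\A^1$-fibration} on a smooth quasi-projective surface $S$ is an
affine surjection $\pi:S\to C$ onto a smooth curve, with generic fiber
$\Spec K[y]$, where $K=\CC(C)$. A \emph{component} of $\pi$ is an irreducible
component of a closed fiber, with its reduced structure.
\end{defn}

Fix the coordinate $y$, put $\partial=\partial/\partial y$, and choose a dense
open subset $C_*\subset C$ over which $y$ identifies $S_*=\pi^{-1}(C_*)$ with
$C_*\times\A^1$.

\subsection{The Taylor equivalence relation}

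The sheaf $\cT=\ker(d\pi:T_S\to\pi^*T_C)$ is reflexive of rank one, hence
invertible. As $T_S/\cT$ is torsion free, a local generator of $\cT$ is a
vector field with finitely many zeros. Let $p:E\to S$ be the line bundle whose
sheaf of sections is $\cT$. Over $S_*$ its points are the vectors $t\partial$,
and we define
\[
q:E|_{S_*}\to S_*,\qquad (c,y,t\partial)\mapsto(c,y+t).
\]
Thus $(p,q)$ identifies $E|_{S_*}$ with $S_*\times_{C_*}S_*$.

\begin{lem}\label{lem:taylor}
The map $q$ extends to a $C$-morphism $q:E\to S$. It is the identity on the
zero section, and the differential at $0$ of its restriction to a fiber $E_s$
is the natural map $E_s\to T_sS$.
\end{lem}

\begin{proof}
Let $V\subset C$ be an affine open subset and let $\theta=h\partial$ generate
$\cT$ on an open subset $W\subset\pi^{-1}(V)$. The rational function $h$ is a
unit on $W\cap S_*$. Suppose that it has order $k$ along a component $F$, and
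that a local parameter $x$ of $C$ at $\pi(F)$ has order $m$ along $F$. Then
$w=h^m/x^k$ is a unit at the generic point of $F$, and
$m\,\theta(h)/h=\theta(w)/w$ because $\theta(x)=0$. So $\theta(h)/h$ has no
pole on $W$.

For $P\in\cO(\pi^{-1}(V))\subset K[y]$, the functions $P_j=h^j\partial^jP$
satisfy
\[
P_{j+1}=\theta(P_j)-j\,\frac{\theta(h)}{h}\,P_j ,
\]
so they are all regular on $W$. Writing the points of $E|_W$ as $u\theta$, we
see that the finite sum
\[
q^*P=P(y+uh)=\sum_{j\ge0}P_j\,\frac{u^j}{j!}=P+u\,\theta(P)+\cdots
\]
is regular on $E|_W$. Since $\pi^{-1}(V)$ is affine, the lemma follows.
\end{proof}

\begin{prop}\label{prop:relation}
The morphism $(p,q):E\to S\times S$ is an equivalence relation with smooth
projections. If $s$ is a closed point of a component $F$, then $q$ maps $E_s$
isomorphically onto $F$.
\end{prop}

\begin{proof}
Let $D$ be the divisor of the rational section $\partial$ of $\cT$. It is
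supported on fibers of $\pi$. Since $\pi q=\pi p$, we have $q^*D=p^*D'$ for a
divisor $D'$ on $S$, and restriction to the zero section gives $D'=D$. Hence
$q^*\partial\mapsto p^*\partial$ defines an isomorphism $\tau:q^*E\to p^*E$,
that is, a family of linear isomorphisms $\tau_\xi:E_{q(\xi)}\to E_{p(\xi)}$
indexed by $\xi\in E$. Put
\[
\xi\cdot\xi'=\xi+\tau_\xi(\xi')\quad\text{for }\xi'\in E_{q(\xi)},
\qquad \xi^{-1}=-\tau_\xi^{-1}(\xi).
\]
Over $C_*$, these morphisms and the zero section are the composition, the
inverse and the unit of the groupoid $S_*\times_{C_*}S_*$. The schemes of
composable arrows of $E$ are iterated line bundles over $S$, hence integral.
So the groupoid axioms hold everywhere by density. In particular $q$, which is
the inversion followed by $p$, is smooth.

Let $s'$ be a general point of $F$. By Lemma \ref{lem:taylor}, $q$ is
nonconstant on $E_{s'}\simeq\A^1$. A nonconstant morphism from $\A^1$ to an
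affine scheme is finite, so $q(E_{s'})=F$. Thus $F$ is an orbit of the
groupoid, and $q(E_s)=F$ for \emph{every} closed point $s\in F$. The stabilizer
$G=E_s\cap q^{-1}(s)$ is therefore a finite group scheme, reduced since the
characteristic is zero. It acts freely on the line $E_s$ by the affine maps
$\xi'\mapsto\xi\cdot\xi'$. But it fixes the barycenter of any of its orbits,
so it is trivial.

It follows that every nonempty closed fiber of $(p,q)$ is a reduced point. So
$(p,q)$ is a monomorphism, and the finite monomorphism $E_s\to F$ is an
isomorphism.
\end{proof}

\subsection{The quotient}

Following \cite{Dub20}, call \emph{multifold curve} over $C$ a smooth
one-dimensional algebraic space $\cC$ with a surjective quasi-finite morphism
of finite type $\alpha:\cC\to C$ which is an isomorphism over a dense open
subset of $C$ and satisfies $\alpha_*\cO_\cC=\cO_C$. We prove the first theorem
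together with the uniqueness statement that accompanies it in \cite{Dub20}.

\begin{thm}\label{thm:structure}
Every $\A^1$-fibration $\pi:S\to C$ factors through an \'etale locally trivial
$\A^1$-bundle $\rho:S\to\cC$ over a multifold curve $\alpha:\cC\to C$. Up to
isomorphism, this is the only factorization of $\pi$ through a smooth
surjection with connected fibers onto a multifold curve.
\end{thm}

\begin{proof}
The quotient of a scheme by an equivalence relation with flat, finitely
presented projections is an algebraic space \cite[Tag 04S6]{Stacks}. Let
$\rho:S\to\cC=S/E$ be the quotient map, so that $S\times_\cC S=E$. By descent,
$\rho$ is a smooth surjection of relative dimension one. Hence $\cC$ is smooth,
one-dimensional and of finite type, and it is quasi-separated because $E$ is of
finite type. A smooth surjection has a section $\sigma:B\to S$ over some
\'etale cover $B\to\cC$, and
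\[
B\times_\cC S=B\times_{\sigma,S,p}E=\sigma^*E
\]
is a line bundle over $B$. So $\rho$ is an \'etale locally trivial
$\A^1$-bundle.

Since $\pi p=\pi q$, we have $\pi=\alpha\rho$ for a surjection
$\alpha:\cC\to C$. It is an isomorphism over $C_*$, and it is quasi-finite
because the equivalence classes are the components. An element of $K$ with a
pole at $c$ has a pole along $\pi^{-1}(c)$, whence $\alpha_*\cO_\cC=\cO_C$.

For uniqueness, let $S\to\cC'$ be another such factorization and put
$E'=S\times_{\cC'}S$. This is a smooth variety whose fiber $E'_s$ over a closed
point $s\in S$ is the component through $s$. Let $N=E\times_{S\times S}E'$. The
monomorphisms $N\to E$ and $N\to E'$ are isomorphisms over $C_*$, after
shrinking $C_*$, and by Proposition \ref{prop:relation} they induce
isomorphisms $E_s\simeq N_s\simeq E'_s$. By Zariski's Main Theorem, they
restrict to open immersions on the closure $Z$ of $N|_{C_*}$. So $Z\cap N_s$ is
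open and closed in $N_s\simeq\A^1$. It is nonempty, since $Z$ contains the
diagonal copy of $S$. Therefore $E\simeq Z\simeq E'$ over $S\times S$, and
$\cC'=S/E'=\cC$.
\end{proof}

\section{Cylinders over $\A^1$-fibered surfaces with affine base}

From now on $C=\Spec R$ and $S=\Spec A$, so that $A\otimes_RK=K[y]$. Since
$\pi$ is surjective, $A\cap K=R$. We scale $y$ so that $y\in A$, choose
$f\in R\setminus\{0\}$ with $A_f=R_f[y]$, and let $\Sigma\subset C$ be the zero
set of $f$.

\subsection{The discs of an $\A^1$-fibration}

For each closed point $c\in C$, fix a local parameter $x_c\in K$ and put
\[
K\subset K_c=\CC((x_c))\subset\Omega_c=\bigcup_{m\ge1}\CC((x_c^{1/m})).
\]
The field $\Omega_c$ is an algebraic closure of $K_c$. We write
$|\cdot|=2^{-\ord_c}$ for its absolute value and $O_c$ for its valuation ring.
By the Chinese remainder theorem, $R_f$ is dense in $\prod_{c\in\Sigma}K_c$.

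A \emph{disc} of radius $|r|>0$ is a set $D=a+rO_c\subset\Omega_c$. All its
elements have the same terms of order less than $\ord_c r$. We call the sum of
these finitely many terms \emph{the center} of $D$. It is algebraic over $K$.
The Galois group of $\Omega_c/K_c$ multiplies monomials by roots of unity, so
it sends discs to discs and centers to centers.

We use the following standard facts, which hold because $\Omega_c$ is
algebraically closed with infinite residue field. Two discs are nested or
disjoint, and no disc is a finite union of smaller ones. Under a nonconstant
polynomial, the image of a disc is a disc and its preimage is a finite union of
discs. Finally, for $P=\lambda\prod_k(y-b_k)$,
\begin{equation}\label{eq:gauss}
\max_{a+rO_c}|P|=|\lambda|\prod_k\max(|a-b_k|,|r|),
\end{equation}
and this is also the largest absolute value of a coefficient of
$P(a+rv)\in\Omega_c[v]$.

\begin{defn}
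The \emph{set of arcs} of $S$ above $c$ is
\[
U_c=U_c(S)=\operatorname{Hom}_{R\text{-alg}}(A,O_c)
=\{\eta\in\Omega_c:\ |P(\eta)|\le1\text{ for all }P\in A\}.
\]
It is a Galois stable subset of $O_c$, equal to $O_c$ if $c\notin\Sigma$.
\end{defn}

\begin{lem}\label{lem:discs}
\textup{(i)} Each $U_c$ is a nonempty finite disjoint union of discs.

\textup{(ii)} $A=\{P\in K[y]:\ |P|\le1\text{ on }U_c\text{ for all }c\}$.

\textup{(iii)} $\pi$ is the projection of a line bundle if and only if each
$U_c$ is a single disc.
\end{lem}

\begin{proof}
Suppose that $P\in K[y]$ has a pole along a component $F$ above $c$. Choose a
point of $F$ at which $1/P$ is regular and vanishes, and a curve through it not
contained in the fiber. A Puiseux parametrization of a branch of this curve is
an arc $\eta\in U_c$ with $|P(\eta)|>1$. This proves (ii), because $A$ is
normal. Taking $P=1/x_c$ shows that $U_c\ne\emptyset$. Moreover $U_c$ is the
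intersection of the sets $P^{-1}(O_c)$, where $P$ runs through finitely many
generators of $A$ over $R$. This proves (i).

For a line bundle, $U_c$ is the image of $O_c$ under an affine change of
coordinate. Conversely, suppose that each $U_c$ is a disc. Its center is Galois
invariant, so it lies in $K_c$. By density, some $b\in R_f$ belongs to all the
$U_c$, and after replacing $y$ by $y-b$ every $U_c$ has the form $r_cO_c$. By
(ii) and the remark following \eqref{eq:gauss}, $A$ is then graded by the
degree in $y$, with degree zero part $R$. The ideal $I$ spanned by the parts of
positive degree defines a smooth curve in a smooth surface, so $I/I^2$ is an
invertible $R$-module. Its parts of degree at least two are torsion, hence
zero. Thus $A$ is generated by its degree one part, an invertible $R$-module,
and is its symmetric algebra.
\end{proof}

\begin{example}\label{ex:discs}
Take $\pi=x$ and $c=0$. For $k\ge1$, the surface $x^kz=y^2-1$ has the two discs
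$\pm1+x^kO_0$. For $k,m\ge2$, the surface $x^kz=y^m-x$ has an irreducible fiber
of multiplicity $m$, which gives the $m$ conjugate discs
$\zeta x^{1/m}+x^{k-1+1/m}O_0$, where $\zeta^m=1$.
\end{example}

\subsection{Shrinking the discs preserves the cylinder}

For $c\in\Sigma$ we write $U_c=\bigsqcup_iD_i$, where $D_i=a_i+r_iO_c$ has
center $a_i$, leaving the dependence on $c$ implicit. For $n\ge0$ put
\[
D_i^{(n)}=a_i+f^nr_iO_c,\qquad U_c^{(n)}=\bigsqcup_iD_i^{(n)},
\]
and put $U_c^{(n)}=O_c$ for $c\notin\Sigma$. Define
\[
A_n=\{P\in K[y]:\ |P|\le1\text{ on }U^{(n)}_c\text{ for all }c\}\supset A,
\qquad \pi_n:S_n=\Spec A_n\to C.
\]
We need a polynomial which sends each disc close to its center.

\begin{lem}\label{lem:runge}
For every $\varepsilon>0$ there is $H\in R_f[y]$ such that
$|H-a_i|\le\varepsilon$ on $D_i$, for all $c\in\Sigma$ and all $i$.
\end{lem}

\begin{proof}
Fix $c$ and $i$, and order the indices $j\ne i$ so that $|a_j-a_i|$ is
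nondecreasing. The polynomial $\ell_j=(y-a_j)/(a_i-a_j)$ satisfies
\[
|\ell_j-1|<1\text{ on }D_i,\qquad|\ell_j|<1\text{ on }D_j,\qquad
|\ell_j|\le1\text{ on }D_k\text{ if $k$ precedes $j$}.
\]
Choosing the exponents $N_j$ large enough, one after another in this order, we
get a product $w_i=\prod_{j\ne i}\ell_j^{N_j}$ with $|w_i-1|<1$ on $D_i$ and
$|w_i|<1$ on the other discs. These bounds are uniform, as maxima on discs are
attained. So $1-(1-w_i^N)^N$ tends uniformly to $1$ on $D_i$ and to $0$ on the
other discs as $N\to\infty$. For large $N$, the polynomial
\[
\sum_ia_i\bigl(1-(1-w_i^N)^N\bigr)\in\Omega_c[y]
\]
therefore satisfies the required inequalities at $c$. So do its finitely many
Galois conjugates, because the Galois group permutes the pairs $(D_i,a_i)$. So
does their average $H_c\in K_c[y]$, because nonzero integers have absolute
value one. Now approximate the coefficients of the $H_c$, $c\in\Sigma$,
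simultaneously by elements of $R_f$.
\end{proof}

\begin{prop}\label{prop:cylinder}
The $R$-algebras $A_n[T]$ and $A[T]$ are isomorphic. The scheme $S_n$ is a
smooth affine surface, $\pi_n$ is an $\A^1$-fibration, and
$U_c(S_n)=U_c^{(n)}$ for all $c$.
\end{prop}

\begin{proof}
Let $e$ be a power of $f$ so large that $B_i=a_i+eO_c$ is contained in
$D_i^{(n)}$ for all $c\in\Sigma$ and all $i$. By Lemma \ref{lem:runge}, choose
$H\in R_f[y]$ with $H(D_i)\subset B_i$ for all of them. Consider the following
automorphisms of the affine plane over $R_f$:
\[
\Theta(y,T)=(y,\ H(y)+eT),\qquad
\Lambda(y,T)=(T+f^n(y-T),\ T),\qquad
\Psi=\Theta^{-1}\circ\Lambda\circ\Theta.
\]
For $c\in\Sigma$ they induce bijections
\[
D_i\times O_c\xrightarrow{\ \Theta\ }D_i\times B_i
\xrightarrow{\ \Lambda\ }D_i^{(n)}\times B_i
\xrightarrow{\ \Theta^{-1}\ }D_i^{(n)}\times O_c .
\]
For the middle one, note that $D_i=T+r_iO_c$ and $D_i^{(n)}=T+f^nr_iO_c$
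whenever $T\in B_i$. Hence
\begin{equation}\label{eq:psi}
\Psi(U_c\times O_c)=U_c^{(n)}\times O_c .
\end{equation}
This also holds for $c\notin\Sigma$, since then $R_f\subset O_c$.

A polynomial in $T$ is bounded by $1$ on $O_c$ exactly when its coefficients
lie in $O_c$. So $A[T]$ and $A_n[T]$ are the subrings of $K[y,T]$ of elements
bounded by $1$ on all the sets $U_c\times O_c$ and $U_c^{(n)}\times O_c$
respectively. By \eqref{eq:psi}, $\Psi^*$ maps $A_n[T]$ isomorphically onto
$A[T]$.

It follows that $S_n$ is of finite type, smooth and surjective over $C$, and
that $U_c(S_n)\times O_c=\Psi(U_c\times O_c)$. Its generic fiber is
$\Spec K[y]$ because $A\subset A_n\subset K[y]$.
\end{proof}

\subsection{Shrinking the discs makes the fibration unique}

Recall that, by L\"uroth's theorem, a smooth affine curve over a field $k$
which is dominated by $\A^1_k$ is isomorphic to $\A^1_k$.

\begin{prop}\label{prop:unique}
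Assume that some $U_{c_0}$ has at least two discs. Then for all large $n$,
every $\A^1$-fibration $\pi':S_n\to C$ is $\pi_n$ followed by an automorphism
of $C$.
\end{prop}

\begin{proof}
It suffices to show that $\pi_n$ is constant on the general fibers of $\pi'$.
Indeed, the two copies of $K$ in $\CC(S_n)$, both algebraically closed in this
field, then coincide, and so do their intersections with $A_n$. Constancy is
automatic unless $C\simeq\A^1$, so let $R=\CC[x]$.

Then $\pi'$ is a function $z\in A_n$, with generic fiber $\Spec\CC(z)[t]$. Thus
$A_n\subset\CC(z)[t]$ and $\CC(x,y)=\CC(z,t)$. Suppose that $\delta=\deg_tx$ is
positive. Then $z\in\CC(x)[y]$ has degree $d\ge1$ in $y$. Let
$\lambda\in\CC(x)$ be its leading coefficient. We bound
$\deg\lambda=\sum_{c\in\A^1}\ord_c\lambda$ from both sides. As usual, the
degree of a fraction is that of its numerator minus that of its denominator.

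\emph{Upper bound.} Choose $Q\in R[y]$ without multiple roots which vanishes at
all the centers $a_i$, for all $c\in\Sigma$. Choose a nonzero $\Delta\in R$ in
the ideal $(Q,Q_y)$ of $R[y]$. These choices do not depend on $n$. As
$a_i,r_i\in O_c$, we have $Q(D_i^{(n)})\subset f^nO_c$, so $Q\in f^nA_n$.

The nonzero derivation $J=x_z\partial_t-x_t\partial_z$ of $\CC(z,t)$ preserves
$\CC(z)[t]$, raises $\deg_t$ by at most $\delta$, and kills $x$. So
$J=J(y)\,\partial_y$ on $\CC(x,y)$. In $\CC(z)[t]$, the element $f^n$ divides
$Q$, hence also $J(Q)=J(y)Q_y$, hence also $\Delta J(y)$. Therefore
$\deg_tJ(y)\ge\delta(n\deg f-\deg\Delta)$, and $\partial_y=J/J(y)$ raises
$\deg_t$ by at most $\delta(1+\deg\Delta-n\deg f)$. Now
$\partial_y^dz=d!\,\lambda$, while $\deg_tz=0$ and
$\deg_t\lambda=\delta\deg\lambda$. We obtain
\begin{equation}\label{eq:upper}
\tfrac1d\deg\lambda\le1+\deg\Delta-n\deg f .
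\end{equation}

\emph{Lower bound.} Choose $\kappa$ with $\ord_cr_i\le\kappa$ for all
$c\in\Sigma$ and all $i$. Since $|z|\le1$ on $U_c^{(n)}$, formula
\eqref{eq:gauss} gives
\[
\ord_c\lambda\ge0\quad(c\notin\Sigma),\qquad
\tfrac1d\ord_c\lambda\ge-\kappa-n\ord_cf\quad(c\in\Sigma).
\]
At $c_0$ we can do better. Two of the centers satisfy
$|a_1-a_2|\ge2^{-\kappa}$, so every root of $z$ is at distance at least
$2^{-\kappa}$ from one of them. Multiplying the formulas \eqref{eq:gauss} for
$D_1^{(n)}$ and $D_2^{(n)}$ gives
$|\lambda|^2(2^{-2\kappa}|f|^n)^d\le1$, that is,
\[
\tfrac1d\ord_{c_0}\lambda\ge-\kappa-\tfrac n2\ord_{c_0}f .
\]
Summing over $c$ and using $\ord_{c_0}f\ge1$, we get
\begin{equation}\label{eq:lower}
\tfrac1d\deg\lambda\ge-\kappa\,\#\Sigma-n\deg f+\tfrac n2 .
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give
$n\le2(1+\deg\Delta+\kappa\,\#\Sigma)$. For larger $n$ we must have $\delta=0$,
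that is, $x\in\CC(z)$.
\end{proof}

\subsection{The cancellation criterion}

\begin{thm}\label{thm:cancel}
Let $\pi:S\to C$ be an $\A^1$-fibration of a smooth affine surface over a
smooth affine curve.

a) If $\pi$ is the projection of a line bundle and $S'$ is a smooth affine
surface with $S'\times\A^1\simeq S\times\A^1$, then $S'\simeq S$.

b) If $\pi$ is not the projection of a line bundle, then for all large $n$ the
smooth affine $\A^1$-fibered surface $S_n$ satisfies
$S_n\times\A^1\simeq S\times\A^1$ and $S_n\not\simeq S$.
\end{thm}

\begin{proof}
We begin with b). The cylinders are isomorphic by Proposition
\ref{prop:cylinder}. By Lemma \ref{lem:discs}, some $U_{c_0}$ has two discs,
with centers $a_1\ne a_2$. By Proposition \ref{prop:unique}, for large $n$ any
isomorphism $S_n\to S$ covers an automorphism of $C$. Such an isomorphism
preserves the number
\[
\mu(\pi)=\max_{c\in C}\
\frac{\text{diameter of }U_c}{\text{largest radius of a disc in }U_c}.
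\]
Indeed, an automorphism of $C$ induces isometries between the fields $K_c$,
which extend to the $\Omega_c$, and an isomorphism of generic fibers is affine
in $y$. But $\mu(\pi_n)\ge|a_1-a_2|/|f|^n$, with absolute values taken at
$c_0$, and this tends to infinity. So $S_n\not\simeq S$ for large $n$.

For a), let $S$ be the line bundle $L$. Assume first that $C\not\simeq\A^1$,
where we follow the outline of \cite{Dub20}. The map
$S'\times\A^1\simeq S\times\A^1\to C$ is constant on the lines
$\{s'\}\times\A^1$. So it comes from a surjection $\pi':S'\to C$, and the
cylinders are isomorphic over $C$. The generic fiber of $\pi'$ is dominated by
$\A^2_K$, hence by a line in it, so $\pi'$ is an $\A^1$-fibration. The set
$U_c(S')$ is the image of the product of discs $U_c(S)\times O_c$ under a
polynomial. Any two points $u,v$ of this product lie in its subset
$u+O_c(v-u)$, whose image is a point or a disc. So $U_c(S')$ is a single disc,
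and $S'$ is a line bundle $L'$ by Lemma \ref{lem:discs}. Restricting the
relative tangent bundles of the two cylinders to corresponding sections over
$C$ gives $L\oplus\cO_C\simeq L'\oplus\cO_C$. Taking determinants,
$L\simeq L'$.

If $C\simeq\A^1$, then $S\simeq\A^2$ and a) is the cancellation theorem for the
plane \cite{Fuj79,MS80}. For completeness we recall a short proof, along the
lines of \cite{Miy75,CML08}. It uses three basic properties of a nonzero
locally nilpotent derivation $\nu$ of a $\CC$-domain $B$
\cite[Chapter 1]{Fre17}: the kernel $M$ contains all divisors of its nonzero
elements; if $b$ divides $\nu(b)$, then $\nu(b)=0$; and if
$\nu(v)\in M\setminus\{0\}$, then $B$ lies in the polynomial ring
$\operatorname{Frac}(M)[v]$.

Let $B=\cO(S')$, so that $B[T]=\CC[X_1,X_2,X_3]$. Some $\partial/\partial X_i$
does not kill $B$. Its top homogeneous part for the grading by $T$ is locally
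nilpotent of degree $m\ge0$. It sends $T$ to a multiple of $T$, hence to $0$.
So it equals $T^m\nu$ for a nonzero locally nilpotent derivation $\nu$ of $B$,
whose kernel $M$ has transcendence degree one. Let $x\in M\setminus\CC$ have
least degree in the $X_i$. Then every $x-\gamma$, $\gamma\in\CC$, is prime in
$B[T]$, hence in $B$. For $b\in M$, an irreducible relation between $x$ and $b$
shows that $x$ divides a nonzero polynomial in $b$, hence some $b-\beta$ with
$\beta\in\CC$. Induction on the degree gives $M=\CC[x]$. Now choose $v\in B$
with $\nu(v)\in\CC[x]\setminus\{0\}$ of least degree, so that
$B\subset\CC(x)[v]$. If $B\ne\CC[x,v]$, then some $x-\gamma$ divides in $B$ a
nonzero polynomial in $v$, hence some $v-\beta$, against the choice of $v$. So
$S'\simeq\A^2$.
\end{proof}

\begin{rem}
In the proof of b), normality of $S$ suffices everywhere except in the last
step of Lemma \ref{lem:discs}(iii), and the $S_n$ are then normal. So a normal
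affine surface $\A^1$-fibered over an affine curve fails cancellation unless
its ring is graded by the degree in a suitable coordinate $y$. This recovers
\cite[Proposition 7.22]{FKZ}.
\end{rem}

\begin{example}
(Danielewski surfaces.) Let $S=\{xz=y^2-1\}$ and $f=x$. By Example
\ref{ex:discs} and Lemma \ref{lem:discs}(ii), $S_n=\{x^{n+1}z=y^2-1\}$. For
$n=1$ we can take $e=x^2$ and $H=(3y-y^3)/2$, the polynomial which also occurs
in Russell's isomorphism \cite{SY01,MJP20}. The isomorphism
$\Psi:S\times\A^1\to S_1\times\A^1$ is then given by
\[
y'=xy+(1-x)\bigl(H(y)+x^2T\bigr),\qquad
z'=\frac{y'^2-1}{x^2},\qquad
T'=T+\frac{H(y)-H(y')}{x^2}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AEH72} S. Abhyankar, P. Eakin and W. Heinzer, \emph{On the uniqueness
of the coefficient ring in a polynomial ring}, J. Algebra \textbf{23} (1972),
310--342.

\bibitem{BML05} T. Bandman and L. Makar-Limanov, \emph{Nonstability of the AK
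invariant}, Michigan Math. J. \textbf{53} (2005), 263--281.

\bibitem{BML08} T. Bandman and L. Makar-Limanov, \emph{On $\CC$-fibrations over
projective curves}, arXiv:0710.3312.

\bibitem{CML08} A. Crachiola and L. Makar-Limanov, \emph{An algebraic proof of
a cancellation theorem for surfaces}, J. Algebra \textbf{320} (2008),
3113--3119.

\bibitem{Dan89} W. Danielewski, \emph{On a cancellation problem and
automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{Dub05} A. Dubouloz, \emph{Danielewski--Fieseler surfaces}, Transform.
Groups \textbf{10} (2005), 139--162.

\bibitem{Dub15} A. Dubouloz, \emph{Flexible bundles over rigid affine
surfaces}, Comment. Math. Helv. \textbf{90} (2015); arXiv:1304.4189.

\bibitem{Dub20} A. Dubouloz, \emph{$\A^1$-cylinders over smooth $\A^1$-fibered
affine surfaces}, arXiv:2002.12838.

\bibitem{DL14} A. Dubouloz and A. Liendo, \emph{On rational additive group
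actions}, arXiv:1409.5878.

\bibitem{Fie94} K.-H. Fieseler, \emph{On complex affine surfaces with
$\CC^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem{FKZ} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Cancellation for
surfaces revisited}, Mem. Amer. Math. Soc. \textbf{278} (2022). Parts I and II:
arXiv:1610.01805 and arXiv:1801.02274. Statement numbers refer to Part I.

\bibitem{Fre17} G. Freudenburg, \emph{Algebraic theory of locally nilpotent
derivations}, 2nd ed., Encyclopaedia Math. Sci., vol. 136, Springer, 2017.

\bibitem{Fuj79} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A
\textbf{55} (1979), 106--110.

\bibitem{KM78} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the
affine line}, Illinois J. Math. \textbf{22} (1978), 662--671.

\bibitem{ML01} L. Makar-Limanov, \emph{On the group of automorphisms of a
surface $x^ny=P(z)$}, Israel J. Math. \textbf{121} (2001), 113--123.

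\bibitem{Miy75} M. Miyanishi, \emph{An algebraic characterization of the affine
plane}, J. Math. Kyoto Univ. \textbf{15} (1975), 169--184.

\bibitem{Miy01} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph
Series, vol. 12, Amer. Math. Soc., 2001.

\bibitem{MS80} M. Miyanishi and T. Sugie, \emph{Affine surfaces containing
cylinderlike open sets}, J. Math. Kyoto Univ. \textbf{20} (1980), 11--42.

\bibitem{MJP20} L. Moser-Jauslin and P.-M. Poloni, \emph{Isomorphisms between
cylinders over Danielewski surfaces}, arXiv:2002.12202.

\bibitem{SY01} V. Shpilrain and J.-T. Yu, \emph{Affine varieties with
equivalent cylinders}, arXiv:math/0110324.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
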